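\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\pr}{\operatorname{Prob}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\act}{\curvearrowright}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vf}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title[Stationary random subgroups and $\ell^2$-Betti numbers]{Stationary Random Subgroups and the Vanishing of $\ell^2$-Betti Numbers}
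\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countable group with a non-zero $\ell^2$-Betti number, and let $\mu$ be any generating probability measure on $G$. We prove that every amenable $\mu$-stationary random subgroup of $G$ is almost surely contained in a finite normal subgroup. This answers a question of Cascioli, Gilabert Vio and Silva (2026). It follows that in every stationary action of $G$, almost all stabilizers have finite amenable radical. If $G$ has no non-trivial finite normal subgroup, we show that almost all stabilizers are $C^*$-simple.
\end{abstract}

\maketitle

Cheeger and Gromov~\cite{CG} proved that an infinite amenable normal subgroup forces all the $\ell^2$-Betti numbers of the ambient group to vanish. It has since become clear that much less than normality is needed, and the weak forms of normality that suffice are closely tied to the structure of the reduced group $C^*$-algebra.

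Two such forms are well understood. A subgroup $H\le G$ is \emph{normalish} if any finitely many conjugates of $H$ have infinite intersection. Bader, Furman and Sauer~\cite{BFS} proved the vanishing theorem for groups with an amenable normalish subgroup. This was used in~\cite{BKKO} to show that a group with a non-zero $\ell^2$-Betti number and no non-trivial finite normal subgroup is $C^*$-simple. The vanishing theorem also holds for groups with an infinite amenable invariant random subgroup, because such a subgroup lies in the amenable radical~\cite{BDL}.

This paper is about stationary random subgroups. Let $G$ be a countable group, and let $\mu\in\pr(G)$ be \emph{generating}, which means that its support generates $G$ as a semigroup. A \emph{$\mu$-stationary random subgroup}, or \emph{$\mu$-SRS}, is a probability measure $\eta$ on the space of subgroups of $G$ such that $\mu*\eta=\eta$ for the conjugation action. It is called amenable, or infinite, if $\eta$-almost every subgroup is so.

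Hartman and Kalantar~\cite{HK1} proved that $G$ is $C^*$-simple exactly when, for \emph{some} $\mu$, the only amenable $\mu$-SRS is the trivial one. The choice of $\mu$ matters. Cascioli, Gilabert Vio and Silva~\cite{CGS} found infinite amenable stationary random subgroups in $C^*$-simple groups such as $\bF_2\wr\bZ^3$, so these objects need not lie in the amenable radical. They asked the following (\cite[Question 2]{CGS}; see Remark~\ref{rem:question} for their exact formulation).
\begin{center}
\textit{If $G$ has an infinite amenable stationary random subgroup,\\ must all the $\ell^2$-Betti numbers of $G$ vanish?}
\end{center}

They showed that this is the case when $\eta$ is a $\mu$-boundary, by proving that $\eta$-almost every subgroup is then normalish. They also recorded an argument for invariant $\eta$, communicated by Mellick and Gaboriau, that uses the spectral sequence of Sauer and Thom~\cite{ST}. Neither method applies to a general SRS: its members need not be normalish, and there is no invariant measure from which to build a dimension function.

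Our setup resembles the one used by Hartman and Kalantar in~\cite{HK2}. A stationary family of amenable subgroups, such as the amenable radicals of the stabilizers of a stationary action, integrates to a stationary state on the reduced $C^*$-algebra, and the subgroups are trivial as soon as this state vanishes off the identity. In~\cite{HK2} the vanishing comes from unique stationarity, for a specially constructed $\mu$. Here $\mu$ is arbitrary, and we obtain it from cohomology. If the state is non-zero on an infinite conjugacy class, then the Lov\'asz local lemma turns the random subgroup into a coloring of $G$ by finitely many amenable subgroups. This coloring behaves locally like the family of conjugates of a normalish subgroup. It is not equivariant, but we show that $\ell^2$-cohomology does not require it to be.

We write $\beta_k^{(2)}(G)$ for the $\ell^2$-Betti numbers of $G$, and $R_a(G)$ for its amenable radical.

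\begin{theo}\label{main}
Let $G$ be a countable group with $\beta^{(2)}_k(G)\ne0$ for some $k\geq0$, and let $\mu\in\pr(G)$ be generating. If $\eta$ is an amenable $\mu$-SRS, then $\eta$-almost every subgroup is contained in the finite group $R_a(G)$.
\end{theo}

So the answer to the question is affirmative. No moment, entropy or symmetry condition is imposed on $\mu$, and no finiteness condition on $G$. The theorem applies, for example, to every group with a finite classifying space of non-zero Euler characteristic, and to every finitely presented group of deficiency at least two.

Applied to the amenable radicals of stabilizers, it gives a statement about all stationary actions.

\begin{coro}\label{cor:stab}
Let $G$ and $\mu$ be as in Theorem~\ref{main}, and let $G\act(X,\nu)$ be a $\mu$-stationary action on a standard probability space. Then
\[
R_a(G_x)=G_x\cap R_a(G)\qquad\text{for $\nu$-almost every }x\in X.
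\]
In particular, if $G$ has no non-trivial finite normal subgroup, then every $\mu$-stationary action with amenable stabilizers is essentially free.
\end{coro}

For Poisson boundaries, the last assertion was proved in~\cite{CGS}.

\begin{rem}\label{rem:question}
In \cite[Question 2]{CGS}, $\eta$ is assumed to be ergodic and not a point mass at a finite normal subgroup. One has to exclude slightly more, namely all measures carried by the subgroups of a finite normal subgroup. Indeed, $\beta_1^{(2)}(S_3\times\bF_2)=1/6$, and the uniform measure on the three subgroups of order two in $S_3$ is invariant. Theorem~\ref{main} says that there are no other exceptions.

The same question also asks whether $\eta$-almost every subgroup must be normalish. This fails even for infinite invariant random subgroups. Let $G=(\bigoplus_\bZ\bZ/2)\rtimes\langle t\rangle$ be the lamplighter group, and let $S\subset\bZ$ be a shift-invariant, ergodic, non-empty random set with no two consecutive elements. Then $H=\bigoplus_S\bZ/2$ is an infinite ergodic invariant random subgroup, and $H\cap tHt^{-1}=\{e\}$.
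\end{rem}

We now set up the notation and state the results that the proofs rely on.

The set $\Sub(G)$ of subgroups of $G$ is a closed subset of $\{0,1\}^G$, and the amenable subgroups form a closed invariant subset $\Sub_{am}(G)$. The elements with finite conjugacy class form an amenable normal subgroup $FC(G)$.

Let $\cN$ be the von Neumann algebra of $G$, and let $\cU$ be the ring of operators affiliated with $\cN$. There are inclusions $\cN\subset\ell^2(G)\subset\cU$ of $G$-modules, where $g$ acts by left multiplication by $\lambda_g$. On $\ell^2(G)$ this action is left translation. Finitely many elements $u_i\in\cU$ always have a common denominator: the element $b=(1+\sum_iu_i^*u_i)^{-1}$ is invertible in $\cU$, and $u_ib\in\cN$ for every $i$.

For a tuple $\tau$, let $\tau^i$ be the tuple obtained by deleting the entry with index $i$; indices start at $0$. For a subgroup $K\le G$, the cohomology $H^*(K,\cU)$ is computed by the complex of $K$-equivariant maps $G^{q+1}\to\cU$, with differential $\delta c(\tau)=\sum_i(-1)^ic(\tau^i)$. The homology $H_*(K,\cU)$ is computed by the complex $\cU\otimes_{\bC K}\bC[G^{q+1}]$, and $\dim_\cU H_q(K,\cU)=\beta_q^{(2)}(K)$ by \cite[Theorems 6.29 and 8.29]{Luck}. The ring $\cU$ is von Neumann regular and self-injective~\cite{Ber}. Hence evaluation of cocycles on cycles is an isomorphism
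\begin{equation}\label{eq:dual}
H^q(K,\cU)\cong\Hom_\cU\big(H_q(K,\cU),\cU\big),
\end{equation}
and a $\cU$-module has dimension zero if and only if it has no non-zero homomorphism to $\cU$. Therefore
\begin{equation}\label{eq:betti}
\beta_q^{(2)}(K)=0\quad\Longleftrightarrow\quad H^q(K,\cU)=0 .
\end{equation}
This description is due to Peterson and Thom \cite[Section 2]{PT}. By~\cite{CG} (see also \cite[Theorem 7.2]{Luck}), the conditions in~\eqref{eq:betti} hold for all $q\ge0$ if $K$ has an infinite amenable normal subgroup, and in particular if $K$ is infinite and amenable.

Finally, we use the local lemma~\cite{EL} in the following form. Suppose that finitely many events each have probability at most $p$, and that each is mutually independent of all but at most $d\ge1$ of the others. If $4pd\le1$, then with positive probability none of them occurs.

\medskip

\noindent
{\it Proof of Theorem~\ref{main}.}~
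Let $\eta$ be an amenable $\mu$-SRS. As in~\cite{HK1,HK2}, consider the state $\int 1_H\,d\eta(H)$ on $C_r^*(G)$, which we view as the function
\[
\vf(g)=\eta\big(\{H: g\in H\}\big),\qquad g\in G.
\]
It is $\mu$-stationary, that is,
\begin{equation}\label{eq:stat}
\vf(g)=\sum_{s\in G}\mu(s)\,\vf(s^{-1}gs)\qquad\text{for all }g\in G.
\end{equation}
The group $R_a(G)$ is finite by~\cite{CG}, and it contains $FC(G)$. Since $G$ is countable, it is enough to show that $\vf$ vanishes outside $FC(G)$.

Assume then that $\vf(g_0)>0$ for some $g_0$ with infinite conjugacy class. We will prove that all the $\ell^2$-Betti numbers of $G$ vanish. Note that $\beta_0^{(2)}(G)=0$, because $G$ is infinite.

\step{Step 1.} \emph{There are $\kappa>0$ and pairwise distinct elements $a_n\in G$ such that}
\begin{equation}\label{eq:far}
\lim_{n\to\infty}\vf(y^{-1}a_ny)=\kappa\qquad\text{for every }y\in G.
\end{equation}

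\smallskip
This is a standard property of bounded harmonic functions. Put $\psi(w)=\vf(w^{-1}g_0w)$, and let $w_n=s_1\cdots s_n$ be the $\mu$-random walk. By~\eqref{eq:stat}, $\psi(w_n)$ is a martingale with values in $[0,1]$. It converges almost surely to a limit $\psi_\infty$ with $\bE\psi_\infty=\vf(g_0)>0$. Given $y\in G$, choose $j\geq1$ with $\mu^{*j}(y)>0$. Then
\[
\mu^{*j}(y)\sum_n\bE\,|\psi(w_ny)-\psi(w_n)|^2\le\sum_n\big(\bE\,\psi(w_{n+j})^2-\bE\,\psi(w_n)^2\big)\le j .
\]
So almost surely $\psi(w_ny)\to\psi_\infty$ for all $y\in G$.

The sequence $w_n^{-1}g_0w_n$ is an irreducible Markov chain on an infinite set, so it almost surely takes infinitely many values. Fix a trajectory that has both of these almost sure properties and satisfies $\kappa:=\psi_\infty>0$. Any subsequence of $(w_n^{-1}g_0w_n)_n$ with distinct terms satisfies~\eqref{eq:far}.

\step{Step 2.} \emph{For every non-empty finite set $Z\subset G$, there are a finite set $\cF\subset\Sub_{am}(G)$ and a map $G\to\cF$, $y\mapsto L_y$, such that}
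\begin{equation}\label{eq:color}
\bigcap_{y\in gZ}yL_yy^{-1}\ \text{ is infinite for every }g\in G.
\end{equation}

\smallskip
Let $r=|Z|$, and consider the Borel set
\[
B=\Big\{(H_z)_{z\in Z}\in\Sub(G)^Z:\ \bigcap_{z\in Z}zH_zz^{-1}\text{ is finite}\Big\}.
\]
Condition~\eqref{eq:color} says that $(L_{gz})_{z\in Z}\notin B$ for all $g\in G$.

We first find a random solution, without asking for finitely many values. Let $u_{n,y}$ be the indicator function of $\{H:y^{-1}a_ny\in H\}$. After passing to a subsequence, we may assume that for every $y\in G$ the sequence $(u_{n,y})_n$ converges weakly in $L^2(\eta)$ to a function $u_y$. Then $0\le u_y\le1$, and $\int u_y\,d\eta=\kappa$ by~\eqref{eq:far}. Thus $\eta_y=\kappa^{-1}u_y\,\eta$ is a probability measure, and $\eta_y\le\kappa^{-1}\eta$.

Fix $g\in G$. The functions $\bigotimes_{z\in Z}u_{n,gz}$ converge weakly in $L^2(\eta^{\otimes Z})$ to $\bigotimes_{z\in Z}u_{gz}$. The $n$-th of them is the indicator function of the set of tuples with $g^{-1}a_ng\in\bigcap_zzH_zz^{-1}$. As the $a_n$ are distinct, these functions tend to zero pointwise on $B$. By dominated convergence,
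\begin{equation}\label{eq:null}
\Big(\bigotimes_{z\in Z}\eta_{gz}\Big)(B)=0\qquad\text{for every }g\in G.
\end{equation}

Next we replace the measures $\eta_y$ by measures on a common finite set, at the cost of a small error. Let $\ep=\kappa^r/(12r^2)$. Choose a finite Borel partition $\cP$ of $\Sub(G)$ into cells of positive $\eta$-measure, and a set $B'\subset\Sub(G)^Z$ which is a union of products of cells, such that $\eta^{\otimes Z}(B\triangle B')\le\ep$. Fix an integer $m\ge r^2/\ep$. Sample subgroups $H_{P,j}$, for $P\in\cP$ and $1\le j\le m$, independently and with $H_{P,j}$ distributed according to $\eta(\,\cdot\mid P)$. Put
\[
\pi_P=\frac1m\sum_{j=1}^m\delta_{H_{P,j}},\qquad
\eta'=\sum_{P\in\cP}\eta(P)\,\pi_P,\qquad
\eta'_y=\sum_{P\in\cP}\eta_y(P)\,\pi_P .
\]
To draw a tuple from $(\eta')^{\otimes Z}$, one picks $r$ cells and $r$ indices $j$ independently. The indices are distinct with probability at least $1-r^2/m$. Conditioned on this event and averaged over the sample, the tuple has law $\eta^{\otimes Z}$. Hence the expected value of $(\eta')^{\otimes Z}(B\setminus B')$ is at most $\ep+r^2/m\le2\ep$.

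Fix a sample for which $(\eta')^{\otimes Z}(B\setminus B')\le2\ep$, and for which each $H_{P,j}$ is amenable and belongs to $P$. Let $\cF$ be the set of all the $H_{P,j}$. We have $\eta'_y\le\kappa^{-1}\eta'$, and $\eta'_y$ agrees with $\eta_y$ on every cell. Using~\eqref{eq:null}, we get for every $g\in G$
\[
\begin{split}
\Big(\bigotimes_{z\in Z}\eta'_{gz}\Big)(B)
&\le\Big(\bigotimes_{z\in Z}\eta_{gz}\Big)(B')+\kappa^{-r}(\eta')^{\otimes Z}(B\setminus B')\\
&\le\kappa^{-r}\eta^{\otimes Z}(B'\setminus B)+2\ep\kappa^{-r}
\ \le\ 3\ep\kappa^{-r}=\frac1{4r^2}.
\end{split}
\]

Now choose the subgroups $L_y\in\cF$, $y\in G$, independently, with $L_y$ of law $\eta'_y$. The event $E_g=\{(L_{gz})_{z\in Z}\in B\}$ has probability at most $1/(4r^2)$. It is mutually independent of the events $E_h$ with $h\notin gZZ^{-1}$, and $|gZZ^{-1}|\le r^2$. By the local lemma, any finitely many of the events $E_g$ can be avoided simultaneously. They are open subsets of the compact space $\cF^G$, so some point of $\cF^G$ avoids all of them. This completes Step~2.

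\medskip

For the rest of the proof, fix $k\ge1$ and a $G$-equivariant cocycle $c:G^{k+1}\to\cU$. By \eqref{eq:dual} and~\eqref{eq:betti}, it suffices to show that $c$ vanishes on every cycle $\zeta\in\cU\otimes_{\bC G}\bC[G^{k+1}]$. Write $\zeta$ as a finite sum of elementary tensors $u\otimes\tau$ with $\tau\in G^{k+1}$. Let $Z$ be a non-empty finite set containing all entries of these tuples, and take $\cF$ and $(L_y)_{y\in G}$ from Step~2.

For $p\ge0$, let $\Sigma_p$ be the set of tuples
\[
\sigma=(\sigma_0,\dots,\sigma_p),\qquad\sigma_i=(y_i,M_i)\in G\times\cF,
\]
for which the amenable group $K_\sigma=\bigcap_iy_iM_iy_i^{-1}$ is infinite. We call $\bar\sigma=(y_0,\dots,y_p)$ the underlying tuple of $\sigma$. The group $G$ acts freely on $\Sigma_p$ by $g(y,M)=(gy,M)$, and $K_{g\sigma}=gK_\sigma g^{-1}$. If $\sigma\in\Sigma_p$ and $p\ge1$, then $\sigma^i\in\Sigma_{p-1}$ and $K_\sigma\le K_{\sigma^i}$.

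\step{Step 3.} \emph{There is a $G$-equivariant map $f:\Sigma_{k-1}\to\cU$ such that}
\begin{equation}\label{eq:prim}
c(\bar\sigma)=\sum_{i=0}^k(-1)^if(\sigma^i)\qquad\text{for every }\sigma\in\Sigma_k.
\end{equation}

\smallskip
This step is a cochain version of the argument of~\cite{BFS}. Let $D^{p,q}$ be the space of maps $F:\Sigma_p\times G^{q+1}\to\cU$ such that
\[
F(g\sigma;g\tau)=\lambda_gF(\sigma;\tau),\qquad F(\sigma;h\tau)=\lambda_hF(\sigma;\tau)
\]
for all $g\in G$ and $h\in K_\sigma$. There are two commuting differentials. One is $\delta:D^{p,q}\to D^{p,q+1}$, applied in the second variable. The other is $d:D^{p,q}\to D^{p+1,q}$, given by $dF(\sigma;\tau)=\sum_i(-1)^iF(\sigma^i;\tau)$; it is well defined because $K_\sigma\le K_{\sigma^i}$.

Since $G$ acts freely on $\Sigma_p$, the complex $(D^{p,*},\delta)$ is the product, over representatives $\sigma$ of the orbits, of the complexes that compute $H^*(K_\sigma,\cU)$. Each $K_\sigma$ is infinite and amenable. So $(D^{p,*},\delta)$ is exact in every degree, including degree zero.

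Define $\tilde c\in D^{0,k}$ by $\tilde c(\sigma;\tau)=c(\tau)$. Then $\delta\tilde c=0$ and $d\tilde c=0$. By exactness we can successively choose $F_p\in D^{p,k-1-p}$, for $0\le p\le k-1$, such that
\[
\delta F_0=\tilde c,\qquad dF_{p-1}+(-1)^p\delta F_p=0\quad(1\le p\le k-1).
\]
Indeed, $dF_{p-1}$ is a $\delta$-cocycle at each stage, because $\delta dF_{p-1}=d\delta F_{p-1}=0$. For the same reason $dF_{k-1}\in D^{k,0}$ is a $\delta$-cocycle, and so $dF_{k-1}=0$.

For $F\in D^{p,q}$ and $n=p+q$, define an equivariant map $AF:\Sigma_n\to\cU$ by
\[
AF(\sigma)=F(\sigma_0,\dots,\sigma_p;\,y_p,\dots,y_n).
\]
The usual computation for the Alexander--Whitney product gives
\[
\sum_i(-1)^iAF(\sigma^i)=A(dF)(\sigma)+(-1)^pA(\delta F)(\sigma),\qquad\sigma\in\Sigma_{n+1}.
\]
Let $f=\sum_pAF_p$. When we sum the last identity over $F=F_0,\dots,F_{k-1}$, all terms on the right cancel except $A\tilde c(\sigma)=c(\bar\sigma)$. This proves~\eqref{eq:prim}.

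\step{Step 4.} \emph{The cocycle $c$ vanishes on $\zeta$.}

\smallskip
Let $T_j\subset G^{j+1}$ be the union of the sets $(gZ)^{j+1}$, $g\in G$. It consists of finitely many $G$-orbits, and deleting an entry maps $T_j$ into $T_{j-1}$. For $x\in G$ and $\tau=(y_0,\dots,y_j)\in T_j$, put
\[
\tau_x=\big((y_0,L_{x^{-1}y_0}),\dots,(y_j,L_{x^{-1}y_j})\big).
\]
The elements $x^{-1}y_i$ lie in a single translate of $Z$, so~\eqref{eq:color} shows that $\tau_x\in\Sigma_j$. We also have
\begin{equation}\label{eq:lift}
(g\tau)_{gx}=g\,\tau_x,\qquad(\tau^i)_x=(\tau_x)^i .
\end{equation}

Since $\cF$ is finite, the set of $\sigma\in\Sigma_{k-1}$ with $\bar\sigma\in T_{k-1}$ consists of finitely many $G$-orbits. Hence there is $b\in\cN$, invertible in $\cU$, such that $f(\sigma)b\in\cN$ for all these $\sigma$, and $c(\tau)b\in\cN$ for all $\tau\in T_k$. We regard these elements as functions in $\ell^2(G)$. For $\tau\in T_{k-1}$, define a function $\xi(\tau)$ on $G$ by
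\[
\xi(\tau)(x)=\big(f(\tau_x)\,b\big)(x),\qquad x\in G.
\]
In words, the value at $x$ is computed using the translate of the coloring by $x$.

As $x$ varies, $\tau_x$ takes at most $|\cF|^k$ values. So $|\xi(\tau)|$ is bounded by a finite sum of functions in $\ell^2(G)$, and $\xi(\tau)\in\ell^2(G)$. By~\eqref{eq:lift} and the equivariance of $f$,
\[
\xi(g\tau)(gx)=\big(\lambda_gf(\tau_x)b\big)(gx)=\xi(\tau)(x),
\]
which says that $\xi(g\tau)=\lambda_g\xi(\tau)$. For $\tau\in T_k$ and $x\in G$, equation~\eqref{eq:prim} applied to $\sigma=\tau_x$ gives
\[
\sum_i(-1)^i\xi(\tau^i)(x)=\sum_i(-1)^i\big(f((\tau_x)^i)\,b\big)(x)=\big(c(\tau)b\big)(x).
\]

Define $\xi':G^k\to\cU$ to be $\xi(\tau)b^{-1}$ for $\tau\in T_{k-1}$, and zero elsewhere. This is a $G$-equivariant cochain, and we have shown that $c=\delta\xi'$ on $T_k$. The cycle $\zeta$ is supported on $T_k$, so
\[
\langle c,\zeta\rangle=\langle\delta\xi',\zeta\rangle=\langle\xi',\partial\zeta\rangle=0 .
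\]
Thus $\beta_k^{(2)}(G)=0$ for every $k$, contrary to the hypothesis.
\qed

\medskip

\noindent
{\it Proof of Corollary~\ref{cor:stab}.}~
It is shown in the proof of the main theorem of~\cite{HK2} that $\{H\in\Sub(G):g\in R_a(H)\}$ is closed for each $g\in G$. So the equivariant map $x\mapsto R_a(G_x)$ is Borel, and it pushes $\nu$ forward to an amenable $\mu$-SRS. By Theorem~\ref{main}, $R_a(G_x)\le G_x\cap R_a(G)$ almost everywhere. The opposite inclusion always holds, since $G_x\cap R_a(G)$ is an amenable normal subgroup of $G_x$.
\qed

\begin{rem}
In degree one, amenability can be dropped: \emph{if $G$ has a $\mu$-SRS whose members are almost surely infinite with vanishing first $\ell^2$-Betti number, then $\beta_1^{(2)}(G)=0$.} If $\vf$ is supported on $FC(G)$, then $FC(G)$ is infinite and~\cite{CG} applies. Otherwise we run the proof above with $k=1$. In Step~2 the set $\cF$ can be chosen inside any given conull set. Step~3 then uses only that $H^1(K_\sigma,\cU)=0$ for $\sigma\in\Sigma_0$, and that $H^0(K_\sigma,\cU)=0$ for $\sigma\in\Sigma_1$. The first holds by the choice of $\cF$, and the second because $K_\sigma$ is infinite.
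\end{rem}

\begin{rem}
Two ingredients have precedents in other settings. The local lemma has been used to construct colorings of arbitrary countable groups, for instance in~\cite{ABT}. Step~4 rests on the fact that $\ell^2$-cochains can be multiplied by bounded functions that are not invariant, which is also the basis of Gromov's vanishing theorem in~\cite{Gro}.
\end{rem}

\subsection*{$C^*$-simple stabilizers}
A group with trivial amenable radical need not be $C^*$-simple~\cite{LeB}. Nevertheless, the conclusion of Corollary~\ref{cor:stab} can be upgraded to $C^*$-simplicity. For minimal actions, the corresponding upgrade of~\cite{HK2} was obtained by Bray and Kennedy~\cite{BK} using Baire category. We combine their lemmas with an averaging argument. The trivial group counts as $C^*$-simple.

\begin{theo}\label{thm:B}
Let $G$ be a countable group and let $\mu\in\pr(G)$ be generating. Suppose that $\delta_{\{e\}}$ is the only amenable $\mu$-SRS. Then for every $\mu$-SRS $\eta$, the subgroup $H$ is $C^*$-simple for $\eta$-almost every $H$.

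In particular, if $G$ has a non-zero $\ell^2$-Betti number and no non-trivial finite normal subgroup, then for every generating $\mu$, almost every stabilizer of every $\mu$-stationary action of $G$ is $C^*$-simple.
\begin{proof}
For a non-empty finite set $F\subset G\setminus\{e\}$, let $\cW_F$ be the set of all $H\in\Sub(G)$ that have an amenable subgroup $K$ with $hKh^{-1}\cap F\ne\emptyset$ for every $h\in H$. We use three known facts.
\begin{itemize}
\item A subgroup $H$ fails to be $C^*$-simple if and only if it lies in some $\cW_F$ \cite{Ken}.
\item Each $\cW_F$ is closed \cite[Lemma 2.6]{BK}.
\item Each $H$ has an amenable subgroup that meets every $F$ with $H\in\cW_F$, namely any member of the Furstenberg uniformly recurrent subgroup of $H$ \cite[Lemma 3.1]{BK}.
\end{itemize}
Consider the set of pairs $(H,K)\in\Sub(G)\times\Sub_{am}(G)$ such that $K$ meets every $F$ with $H\in\cW_F$. It is Borel, and its section over each $H$ is compact and non-empty. By \cite[Theorem 18.18]{Kec}, it contains the graph of a Borel map $H\mapsto K(H)$. Let $\theta$ be the image of $\eta$ under this map.

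Suppose that $\eta(\cW_F)>0$ for some $F$, and let $O$ be the clopen set of amenable subgroups that meet $F$. If $wHw^{-1}\in\cW_F$, then $H\in\cW_{w^{-1}Fw}$, and so $wK(H)w^{-1}\in O$. Therefore
\[
(\mu^{*n}*\theta)(O)\ge(\mu^{*n}*\eta)(\cW_F)=\eta(\cW_F)\qquad\text{for all }n\ge1.
\]
Any weak$^*$ limit point of the averages $\frac1N\sum_{n=1}^N\mu^{*n}*\theta$ is then an amenable $\mu$-SRS that gives positive mass to $O$. This contradicts the hypothesis, because $\{e\}\notin O$. So each of the countably many sets $\cW_F$ is $\eta$-null, and the first assertion follows.

For the second assertion, Theorem~\ref{main} shows that the hypothesis holds for every generating $\mu$. Apply the first assertion to the distribution of the stabilizer.
\end{proof}
\end{theo}

\begin{rem}
Every countable $C^*$-simple group admits a measure $\mu$ as in Theorem~\ref{thm:B} \cite{HK1}. For such $\mu$, and any $\mu$-stationary measure on a uniformly recurrent subgroup, almost every subgroup is therefore $C^*$-simple. It was shown in~\cite{HK2} that almost every subgroup has trivial amenable radical, and in~\cite{BK} that the $C^*$-simple ones form a comeager set.
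\end{rem}

Our proof of Theorem~\ref{main} treats only those stationary states that come from random subgroups. For a group with a non-zero $\ell^2$-Betti number and no non-trivial finite normal subgroup, we do not know whether the canonical trace is the only $\mu$-stationary state on $C_r^*(G)$ for every generating $\mu$.

\end{document}
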